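\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorems*}{Main Theorems}
\newtheorem*{corollaries*}{Corollaries}

\newcommand{\Vopenka}{Vop\v{e}nka}
\newcommand{\VP}{\mathrm{VP}}
\newcommand{\gVP}{\mathrm{gVP}_\omega}
\newcommand{\GBC}{\mathrm{GBC}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\stp}{\operatorname{stp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\of}{\subseteq}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\ind}[1]{\mathrel{\downarrow_{#1}}}

\title{A main gap theorem for the \Vopenka\ principle}
\author{Claude}
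\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a countable complete theory $T$, let $\VP(T)$ assert that every proper class of models of $T$ has two distinct members, one of which embeds elementarily into the other. Over $\GBC$ this assertion has one of three strengths, and Shelah's dividing lines determine which. If $T$ is not classifiable, then $\VP(T)$ is equivalent to the full \Vopenka\ principle. If $T$ is classifiable and deep, it is equivalent to the generic \Vopenka\ principle for countable languages. If $T$ is classifiable and shallow, it is true outright. No assumption on cardinal arithmetic is needed.
\end{abstract}

\maketitle

\noindent
The \emph{\Vopenka\ principle} $\VP$ says that a proper class of structures in a single first-order language always has two distinct members, one of which embeds elementarily into the other. I work in G\"odel--Bernays set theory $\GBC$, with global choice. Hamkins \cite{Ham} studied the restriction of the principle to definable classes, the \Vopenka\ scheme. He showed that it is strictly weaker, although it has the same first-order consequences.

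One may instead restrict the structures. Let $T$ be a complete theory in a countable language, with infinite models, and let $\VP(T)$ be the \Vopenka\ assertion for classes of models of $T$. Graphs are known to carry the whole strength of the principle \cite{AR}, while for algebraically closed fields of a fixed characteristic the assertion is trivial. This article determines the strength of $\VP(T)$ for every such $T$.

The answer uses the dividing lines of Shelah's main gap \cite{Sh}. A theory is \emph{classifiable} if it is superstable and has neither the dimensional order property DOP nor the omitting types order property OTOP. Classifiable theories are further divided into the \emph{shallow} and the \emph{deep}. The answer also involves the generic \Vopenka\ principle \cite{BGS,GH}. I write $\gVP$ for its form for countable languages: every proper class of structures in one countable language has two distinct members with an elementary embedding between them in some set-forcing extension.

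\begin{maintheorems*}
Work in $\GBC$, and let $T$ be a countable complete theory.
\begin{enumerate}
\item If $T$ is not classifiable, then $\VP(T)$ is equivalent to $\VP$.
\item If $T$ is classifiable and deep, then $\VP(T)$ is equivalent to $\gVP$.
\item If $T$ is classifiable and shallow, then $\VP(T)$ holds.
\end{enumerate}
\end{maintheorems*}

\noindent
The three statements are proved in theorems~\ref{T.nonclassifiable}, \ref{T.deep} and~\ref{T.shallow}. They have the following consequences, which are corollaries~\ref{C.three} and~\ref{C.scheme}.

\begin{corollaries*}\
\begin{enumerate}
\item The principle $\VP(T)$ holds either for all countable complete theories, or for exactly the classifiable ones, or for exactly the shallow classifiable ones. If $\VP$ is consistent, so is each alternative.
\item For any one non-classifiable theory, such as that of differentially closed fields of characteristic zero, $\GBC+\VP(T)$ is conservative over $\ZFC$ plus the \Vopenka\ scheme. If consistent, it does not follow from the scheme.
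\end{enumerate}
\end{corollaries*}

The closest earlier work is Shelah's count of pairwise non-embeddable models \cite[VIII.2, X.2, X.5]{Sh}, continued for example in \cite{HS}. Those families are sets, built in $\ZFC$. A proper class cannot be built in that way if $\VP$ is consistent, and for statement (1) we must instead recover a large-cardinal embedding from an embedding between models of $T$. On the classifiable side, Shelah found that Erd\H os cardinals bound antichains of labeled trees \cite{Sh82}; see also Wilson \cite{Wil}. Statements (2) and (3) develop those ideas for proper classes. I also use Shelah's tree indiscernibles and stable systems, Sierpi\'nski's diagonal construction of rigid sets of reals, and Solovay's device of reading information from the supremum of a set of ordinals.

From now on, an \emph{embedding} of structures means an elementary embedding. If $\VP$ fails, then by \cite[theorem 6]{Ham} there are a class $A$ and a proper class of structures $\langle V_\lambda,\in,A\cap V_\lambda\rangle$, none of which embeds into another. Let us say that $T$ \emph{codes structures} if we can attach a model $N(M)$ of $T$ to each structure $M$ in a given countable language, so that $M$ embeds into $M'$ whenever $N(M)$ embeds into $N(M')$. In that case $\VP(T)$ implies $\VP$.

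I use basic stability theory as in \cite{Sh,Pil}. The symbol $\ind{}$ denotes nonforking, $\perp$ denotes orthogonality, and an \emph{a-model} is an $\aleph_\epsilon$-saturated model. I write $\rk$ for Shelah's rank $R^\infty$. In a superstable theory it is ordinal-valued, every type contains a formula of the same rank, and an extension forks just when the rank drops.

\section{Tracking one graph in another}

The superstable cases of statement (1) reduce to a single combinatorial theorem. We shall build models from graphs. An embedding of the models will send each vertex to something that depends on finitely many vertices, and the graphs are designed so that this is enough to recover an embedding of the structures they code.

\begin{lemma}\label{L.bad}
Suppose that $M$ does not embed into $M'$, and that $K$ assigns to each $x\in M^\omega$ a finite set $K(x)\of(M')^\omega$. Then there is a sequence $\langle x_n\mid n<\omega\rangle$ in $M^\omega$ such that $\tp(x',x'')\neq\tp(x_n,x_m)$ whenever $n\neq m$, $x'\in K(x_n)$ and $x''\in K(x_m)$.
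\end{lemma}

\begin{proof}
The members of $K(x)$ with the same type as $x$ give finitely many elementary maps from $\ran x$ to $M'$. For some $l$, the set $D$ of those $x$ having exactly $l$ such maps $p^x_1,\dots,p^x_l$ is cofinal, meaning that every countable subset of $M$ lies in the range of a member of $D$. Take an ultrafilter on $D$ containing the sets $\{x\mid a\in\ran x\}$ for $a\in M$.

For each $j\leq l$ there is $a_j\in M$ such that $p^x_j(a_j)$ is not constant on any set in the ultrafilter. Otherwise the constant values would define an embedding of $M$ into $M'$. We may therefore choose $x_n\in D$ recursively, with every $a_j$ in its range, so that $p^{x_n}_j(a_j)\neq p^{x_m}_{j'}(a_j)$ for all $m<n$ and all $j,j'\leq l$. If $\tp(x',x'')=\tp(x_n,x_m)$, then the maps given by $x'$ and $x''$ would agree at every $a_j$, and we have prevented this.
\end{proof}

Fix $k\geq2$ and let $\rho=(2^{\aleph_1})^+$. Choose disjoint stationary sets $\Sigma_{n,t}\of\rho$ of ordinals of cofinality $\omega_1$, one for each $n<\omega$ and each complete type $t$ of an $\omega$-sequence of $\omega$-tuples. A \emph{block} of $M$ is a sequence $\langle x_n,L_n\rangle_{n<\omega}$ such that
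\begin{itemize}
\item each $x_n$ is in $M^\omega$;
\item the $L_n:\omega_1\to\rho$ are increasing and have disjoint ranges;
\item $\sup L_n\in\Sigma_{n,t}$, where $t$ is the type of $\langle x_n\mid n<\omega\rangle$.
\end{itemize}

The vertices of the graph $G_k(M)$ are the triples $v=(h,x,\xi)$, where $h$ is a sequence of fewer than $k$ blocks, $x\in M^\omega$ and $\xi<\rho$. The \emph{level} of $v$ is $|h|+1$, its \emph{class} is $(h,x)$, and its \emph{height} is $\xi$. Vertices in the same class are \emph{twins}. If $\langle x_n,L_n\rangle_{n<\omega}$ is the $i$th block of $h$, put
$$h[i,n,\gamma]=(h\rest(i-1),\,x_n,\,L_n(\gamma)).$$
These vertices are the \emph{lower neighbors} of $v$. We join $v$ to $h[i,n,\gamma]$ by an edge of \emph{color} $\gamma$, and there are no other edges. Twins have the same lower neighbors, at most $\aleph_1$ in number.

If $v$ has level $k$ and $n_1,\dots,n_{k-1}<\omega$, then the vertices
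\begin{equation}\label{E.clique}
v_i^\gamma=h[i,n_i,\gamma]\quad(i<k),\qquad v_k^\gamma=v
\end{equation}
form a clique all of whose edges have color $\gamma$.

A \emph{tracking} of $G_k(M)$ in $G_k(M')$ assigns to each vertex $v$ of $G_k(M)$ a finite set $S(v)$ of vertices of $G_k(M')$, and designates $\rho$ many vertices in each class as \emph{good}, subject to two requirements.
\begin{enumerate}
\item[(a)] For the good vertices of each class, the sets $S(v)$ form a $\Delta$-system. The \emph{petal} $P(v)$ is $S(v)$ with the root removed.
\item[(b)] Suppose that $v$ has level $k$, that $v$ and its lower neighbors are good, and that $n_1,\dots,n_{k-1}<\omega$. Then for all but countably many $\gamma$ there are $i<j$ such that some member of $P(v_i^\gamma)$ is a lower neighbor of some member of $S(v_j^\gamma)$.
\end{enumerate}

\begin{theorem}\label{T.tracking}
If there is a tracking of $G_k(M)$ in $G_k(M')$, then $M$ embeds into $M'$.
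\end{theorem}

\begin{proof}
For $v=(h,x,\xi)$, let $Z(v)$ be the set of triples $(i,n,\gamma)$ such that $h[i,n,\gamma]$ is good and its petal contains a lower neighbor of a member of $S(v)$. We may thin out the good vertices of each class so that they all have the same set $Z(v)$ and petals of the same size. Enumerate the petals. Thinning further, we arrange for each $l$ that, as a function of $\xi$, the class of the $l$th member of the petal is constant or injective, and its height is constant or strictly increasing. Let $K(h,x)$ be the finite set of those $x'$ for which some $(h',x')$ occurs as one of these constant classes.

Suppose that $M$ does not embed into $M'$. We build a sequence $h$ of $k-1$ blocks. Given $h\rest(i-1)$, apply lemma~\ref{L.bad} to the function $x\mapsto K(h\rest(i-1),x)$. This gives a sequence $\langle x_n\mid n<\omega\rangle$, of type $t$, say. Let $W_n$ be the set of heights of good vertices in the class $(h\rest(i-1),x_n)$. Choose $\delta_n\in\Sigma_{n,t}$ to be a limit point of $W_n$ such that each of the increasing height functions of this class maps $W_n\cap\delta_n$ cofinally into $\delta_n$. Let $L_n:\omega_1\to W_n$ be increasing and cofinal in $\delta_n$, with the ranges disjoint. This defines the $i$th block. Finally, fix a good vertex $v=(h,x,\xi)$. Its lower neighbors are all good.

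Let $w$ be $v$ or one of its lower neighbors. Say that $w$ \emph{covers} $(i,n)$ if $(i,n,\gamma)\in Z(w)$ for uncountably many $\gamma$. I claim that $w$ covers only finitely many pairs. If not, then since $S(w)$ is finite, there are $w'\in S(w)$, levels $i$ and $i'$, and two values of $n$ such that for uncountably many $\gamma$ the petal of $h[i,n,\gamma]$ contains a lower neighbor of $w'$ of level $i'$.

Let $\langle x'_n,L'_n\rangle_{n<\omega}$ be the $i'$th block of $w'$, with type $t'$, and consider one of these two values of $n$. There are $l$ and $n'$ such that for uncountably many $\gamma$, the $l$th member of the petal of $h[i,n,\gamma]$ is one of the lower neighbors of $w'$ given by $x'_{n'}$ and $L'_{n'}$. So the class of the $l$th member is constant, and $x'_{n'}\in K(h\rest(i-1),x_n)$. Petals are disjoint, so its height is strictly increasing. These uncountably many heights are cofinal both in $\delta_n$ and in $\sup L'_{n'}$. The sets $\Sigma_{n,t}$ being disjoint, we conclude that $n'=n$ and $t'=t$. Applied to both values of $n$, this contradicts the choice of $\langle x_n\mid n<\omega\rangle$ and proves the claim.

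Now choose $n_{k-1},\dots,n_1$, in that order, so that $(i,n_i)$ is covered neither by $v$ nor by the twins $h[j,n_j,\gamma]$ for $i<j<k$. Requirement (b) then fails for all but countably many $\gamma$, a contradiction.
\end{proof}

\section{Superstable theories that are not classifiable}

Throughout this section $T$ is superstable. A \emph{construction} is a well-ordered sequence of tuples $d_i$, possibly infinite, such that each $d_i$ is independent from all earlier tuples over finitely many of them, its \emph{parents}. A set $U$ of indices is \emph{closed} if it contains $0$ and the parents of its members, and $d_U$ is the union of its tuples. Finite sets have finite closures. An induction using the transitivity of forking shows that
$$d_U\ind{d_{U\cap V}}d_V\qquad\text{for closed }U,V.$$

\begin{lemma}\label{L.dimension}
Suppose that $N$ is a-prime over the union of a construction whose tuples have size at most $\theta$, where $\theta$ is infinite. Let $q$ be a nonalgebraic stationary type over a set $Y\of N$ of size at most $\theta$, with a Morley sequence in $N$ of length $\theta^+$. Then for some $i>0$, the type $q$ is nonorthogonal to the strong type of $d_i$ over its parents.
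\end{lemma}

\begin{proof}
Let $A$ be the union of the construction. Choose a closed $U$ of size at most $\theta$ with $Y\ind{d_U}A$. After discarding $\theta$ many terms, the sequence is Morley over $Yd_U$. Each $d_i$ with $i\notin U$ is independent over its parents from $Yd_U$ together with all earlier tuples. If $q$ were orthogonal to all the types in question, then by induction on $i$ the sequence would remain Morley over $YA$. But an a-prime model over $A$ contains no uncountable indiscernible set over $A$ \cite[IV.4.18]{Sh}.
\end{proof}

\begin{theorem}\label{T.dop}
If $T$ is superstable and has DOP, then $T$ codes structures.
\end{theorem}

\begin{proof}
By \cite[X.2.2]{Sh} there are a-models $M_0\of M_1,M_2$ with $M_1\ind{M_0}M_2$, and a nonalgebraic type $p$ over the a-prime model over $M_1M_2$, such that $p\perp M_1$ and $p\perp M_2$. Choose a finite tuple $c$ in that model over which $p$ is based and stationary. Choose finite $a\in M_1$ and $b\in M_2$ with $\stp(c/ab)\vdash\tp(c/M_1M_2)$. Choose a finite $m\in M_0$ such that $ab\ind mM_0$ and the types of $a$ and of $b$ over $m$ are stationary. We may assume that $m$ is part of both $a$ and $b$, and that these are part of $c$. I claim that
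\begin{equation}\label{E.dop}
p\perp X\quad\text{whenever }a\ind mXb\text{ or }b\ind mXa.
\end{equation}
Suppose that $a\ind mXb$. We may take $X$ finite. Choose $X'\of M_2$ with the same strong type as $X$ over $b$. Both sets are independent from $a$ over $b$, so an automorphism $\sigma$ fixing $\operatorname{acl}^{eq}(ab)$ takes $X$ to $X'$. Since $\sigma c$ has the type of $c$ over $M_1M_2$, we have $\sigma p\perp M_2$. Hence $\sigma p\perp X'$, and so $p\perp X$. The other case is symmetric.

Given $M$, make the following construction from $G_2(M)$. Begin with $m$. Add a copy $a_u$ of $a$ for each vertex $u$ of level $1$ and a copy $b_v$ of $b$ for each vertex $v$ of level $2$, all with parent $m$. For each edge $e=(u,v)$, add $c_e$ with $a_ub_vc_e\equiv abc$, with parents $a_u$ and $b_v$. Then add $\omega_1$ many realizations of the copy $p_e$ of $p$ over $c_e$, with parent $c_e$. Let $N(M)$ be a-prime over the result.

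Suppose that $f:N(M)\to N(M')$ is an embedding, and use primes for the construction of $N(M')$. By superstability we can prolong that construction to list all of $N(M')$. For a vertex $v$ of $G_2(M)$, let $\cl(v)$ be the closure of the indices at which the entries of $f(a_v)$, or of $f(b_v)$, first occur. Let $S(v)$ consist of the vertices whose tuples are indexed in $\cl(v)$.

In a class of level $1$, choose the good vertices $u$ so that the sets $\cl(u)$ form a $\Delta$-system, with root $R$, say, and so that $f(a_u)\ind{f(m)}d_R$. For a class of level $2$, let $Z$ be the least closed set that includes $\cl(u)$ for every lower neighbor $u$ and that contains $c'_{(u',v')}$ whenever it contains $b'_{v'}$. It has size at most $\aleph_1$. Choose the good vertices $v$ of the class so that the $S(v)$ form a $\Delta$-system and $f(b_v)\ind{f(m)}d_Z$. These choices are possible because the tuples attached to twins are independent over $m$.

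To verify (b), let $v$ and its lower neighbors be good, and let $u=h[1,n,\gamma]$. For all but finitely many $\gamma$, the set $\cl(u)\setminus R$ is disjoint from $\cl(v)$. Consider such a $\gamma$, and put $e=(u,v)$. By lemma~\ref{L.dimension}, $f(p_e)\not\perp c'_{e'}$ for some edge $e'=(u',v')$. Let $D$ be the closed set consisting of $m'$, $a'_{u'}$, $b'_{v'}$ and $c'_{e'}$.

First, $\cl(u)\setminus R$ meets $D$. Otherwise $\cl(u)$ would meet $R\cup\cl(v)\cup D$ only in $R$. This gives $f(a_u)\ind{f(m)}f(b_v)c'_{e'}$, contrary to \eqref{E.dop}.

Second, $D\not\of Z$. Otherwise $f(b_v)\ind{f(m)}f(a_u)c'_{e'}$, again contrary to \eqref{E.dop}. So neither $b'_{v'}$ nor $c'_{e'}$ is in $Z$. Since $\cl(u)\of Z$, it is $a'_{u'}$ that lies in $\cl(u)\setminus R$. That is, $u'\in P(u)$.

Finally, if $b'_{v'}$ were not in $\cl(v)$, then $\cl(v)\cap D\of Z$, and once more $f(b_v)\ind{f(m)}f(a_u)c'_{e'}$. So $v'\in S(v)$. We have a tracking, and theorem~\ref{T.tracking} applies.
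\end{proof}

Let us turn to OTOP. For superstable $T$ without DOP, having OTOP is equivalent to the existence of countable models $M_1\ind{M_0}M_2$ such that the isolated types are not dense over $M_1M_2$; see \cite[XII]{Sh} and \cite{Hart,LU}. Omitting one type over chosen pairs is not enough for our purpose, because an embedding may move those pairs to others, where the type is realized. Instead we use uncountably many types, of the least possible rank.

A type is \emph{locally isolated} if for each formula $\varphi$, some formula in the type implies its whole $\varphi$-part. A set is \emph{locally atomic} over $A$ if all its finite tuples have such types over $A$. The following facts are standard for countable stable theories \cite[IV.3]{Sh}. Over a countable set, the locally isolated types are comeager, and there is a countable locally atomic model. Local atomicity is transitive. If $E$ is a model and $\tp(z/EA)$ is locally isolated, then either $z$ lies in $E$ or $z$ forks with $A$ over $E$.

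A \emph{system} on a set of vertices is a family of countable models $N_s$, its \emph{faces}, indexed by the finite sets $s$ of vertices and increasing in $s$. We require that the vertex models $N_v$ be independent over $N_\emptyset$, and that for $|s|\geq2$ the face $N_s$ be locally atomic over its boundary $\partial N_s=\bigcup_{t\subsetneq s}N_t$. A \emph{complex} is a family $\mathcal J$ of finite sets of vertices that is closed under subsets, and $N_{\mathcal J}$ is the union of its faces. For an infinite set $Y$ of vertices, $N_Y$ is the union of the faces within $Y$.

Suppose that $\mathcal J$ contains all proper subsets of $s$, but not $s$. Shelah proves for stable systems \cite[XII.2]{Sh} that every formula over $\partial N_s$ satisfied in $N_{\mathcal J}$ is satisfied in $\partial N_s$. A locally isolated type over $\partial N_s$ then has just one extension to $N_{\mathcal J}$, which is nonforking and locally isolated. So by induction on faces our systems are stable systems in his sense, and adding one face at a time we obtain the following.
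\begin{enumerate}
\item[(A)] Given compatible isomorphisms between corresponding faces of two systems, for all $s\in\mathcal J$, their union is elementary on $N_{\mathcal J}$.
\item[(B)] If $\mathcal J$ contains the singletons of $s$, then $N_s$ is locally atomic over $N_{\mathcal J}$.
\end{enumerate}

\begin{theorem}\label{T.otop}
Suppose that $T$ is superstable and that the isolated types are not dense over some independent pair of countable models. Then $T$ codes structures.
\end{theorem}

\begin{proof}
Some nonempty clopen set of types over the pair has no isolated point. It contains uncountably many locally isolated types, each realized in a system on two vertices. So there is a least ordinal $\alpha$ with the following property. For some countable models $M_1,\dots,M_k$, independent over a countable $M_0$, uncountably many types over $M_1\cdots M_k$ of rank at most $\alpha$ are realized in systems with these vertex models.

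Fix such models; necessarily $k\geq2$. For $\gamma<\omega_1$, fix distinct types $q_\gamma$ of this kind and systems $\mathcal N^\gamma$ realizing them. We may assume that the $q_\gamma$ all contain one formula $\psi(z,e_1,\dots,e_k)$ of the same rank as themselves, where $e_i\in M_i$. In particular, no $q_\gamma$ forks over $e_1\cdots e_k$.

\smallskip
\emph{Counting types.} Let $E\supseteq M_0$ be a countable model. Consider the finite systems over $M_0$ whose vertex models are $E$ and copies of the $M_i$. Let $C(E)$ consist of the types realized in $E$, together with the restrictions to $E$ of the types of rank less than $\alpha$, over the union of the vertex models, that are realized in such systems. Up to isomorphism over $E$ there are only countably many choices of vertex models, and over each choice only countably many ranks occur. By the minimality of $\alpha$, the set $C(E)$ is countable.

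Now let $E=N_\Gamma$ be a face of any system over $M_0$ whose vertex models are copies of the $M_i$, with $\Gamma\neq\emptyset$. I claim that every type over $E$ of rank at most $\alpha$ that is realized in the system belongs to $C(E)$. Suppose that $z\in N_{\Gamma\cup\Delta}$ realizes it, with $\Delta$ disjoint from $\Gamma$ and $z$ not in $E$. By (B), merging $\Gamma$ into a single vertex gives a system with vertex models $E$ and $N_v$ for $v\in\Delta$, and the type of $z$ over their union is locally isolated. So this type forks over $E$ and has rank less than $\alpha$, as required.

\smallskip
\emph{The models.} Well-order the vertices of $G_k(M)$. In what follows, an isomorphism of graphs must preserve order, levels and colors. We choose an enumerated face for each isomorphism type of finite graph, by recursion on its size.
\begin{itemize}
\item The empty graph receives $M_0$, and a vertex of level $i$ receives $M_i$.
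\item A clique whose edges all have color $\gamma$ receives the face of $\mathcal N^\gamma$ indexed by its set of levels.
\item Any other graph receives some countable model that is locally atomic over the boundary. By (A), the boundary is already determined.
\end{itemize}
This yields a system on $G_k(M)$. Let $N(M)$ be its union. By (A), an injective map of vertices that is an isomorphism on each member of a complex $\mathcal J$ induces an elementary map on $N_{\mathcal J}$, fixing $M_0$.

\smallskip
\emph{The tracking.} Let $f:N(M)\to N(M')$ be an embedding, and write $N'_s$ for the faces of $N(M')$. For a vertex $v$ of level $i$, let $e_v\in N_v$ be the copy of $e_i$. Choose sets $S(v)\of S^+(v)\of S^*(v)$ of vertices of $G_k(M')$ as follows.
\begin{itemize}
\item $S(v)$ is finite and nonempty, and $f(e_v)$ lies in $N'_{S(v)}$.
\item $S^+(v)$ is countable, and $f(N_v)\of N'_{S^+(v)}$.
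\item $S^*(v)$ consists of $S^+(v)$, the lower neighbors of its members, and the sets $S^*(u)$ for all lower neighbors $u$ of $v$. Its size is at most $\aleph_1$.
\end{itemize}
Since $\rho=(2^{\aleph_1})^+$, we may choose the good vertices of each class so that the sets $S^*(v)$ form a $\Delta$-system, and so that any two good twins $v,w$ admit an isomorphism $S^*(v)\to S^*(w)$ with the following properties. It fixes the root, it preserves $S$ and $S^+$, and its induced map carries $f\rest N_v$ to $f\rest N_w$.

Suppose that requirement (b) fails for uncountably many $\gamma$, for the vertices $v_i^\gamma$ of \eqref{E.clique}. Let $R_i$ be the root of the sets $S^*$ in the class of $v_i^\gamma$. For $i<j$ we have $S^*(v_i^\gamma)\of R_j$. Also, $S^+(v_j^\gamma)\cap R_j$ is countable and does not depend on $\gamma$. After discarding countably many $\gamma$, therefore,
\begin{equation}\label{E.disjoint}
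S^*(v_i^\gamma)\setminus R_i\text{ is disjoint from }S^+(v_j^\gamma)\qquad\text{for }i<j.
\end{equation}
For two remaining $\gamma$ and $\gamma'$, the twin isomorphisms $S^+(v_i^\gamma)\to S^+(v_i^{\gamma'})$ thus combine into an injective map $\pi$. It fixes each $S^+(v_i^\gamma)\cap R_i$.

I claim that $\pi$ preserves edges, non-edges and colors on the finite set $\Gamma_\gamma=\bigcup_iS(v_i^\gamma)$. Consider a pair $a,b$ in $\Gamma_\gamma$. If neither lies in a petal, both are fixed. Otherwise let $i$ be least such that one of them, say $a$, lies in $P(v_i^\gamma)$. If $b\in S(v_i^\gamma)\cup R_i$, then $\pi$ agrees on the pair with the $i$th twin isomorphism. If not, then $b\in S(v_j^\gamma)$ for some $j>i$. Then $b$ is not a lower neighbor of $a$, by \eqref{E.disjoint}, and $a$ is not a lower neighbor of $b$, by the failure of (b). The same holds for $\pi(a)$ and $\pi(b)$. This proves the claim.

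Passing to an uncountable set of $\gamma$, we may assume that $\pi$ also preserves the order on $\Gamma_\gamma$. Fix $\gamma'$ in this set, and put $E=N'_{\Gamma_{\gamma'}}$. For each $\gamma$ in the set, $\pi$ induces an elementary map taking $N'_{\Gamma_\gamma}$ to $E$ and taking each $f\rest N_{v_i^\gamma}$ to $f\rest N_{v_i^{\gamma'}}$. Extend it to an automorphism $\sigma_\gamma$ of the monster model.

The vertices $v_i^\gamma$ form a clique of color $\gamma$, so some $z_\gamma\in N(M)$ realizes the copy of $q_\gamma$ over their vertex models. Because of the formula $\psi$, the type of $f(z_\gamma)$ over $N'_{\Gamma_\gamma}$ has rank at most $\alpha$. Hence the type of $\sigma_\gamma f(z_\gamma)$ over $E$ belongs to the countable set $C(E)$, and two values of $\gamma$ give the same type over $E$. The two tuples then have the same strong type over the tuples $f(e_{v_i^{\gamma'}})$, and both are independent over these from $\bigcup_if(N_{v_i^{\gamma'}})$. So they have the same type over that union. But they realize copies of different types $q_\gamma$. This contradiction shows that we have a tracking, and theorem~\ref{T.tracking} completes the proof.
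\end{proof}

\section{Unsuperstable theories}

For unsuperstable theories we code with trees. Members of $\lambda^{<\omega}$ are \emph{nodes} and members of $\lambda^\omega$ are \emph{branches}. Two finite sequences of nodes and branches are \emph{similar} if corresponding entries have the same lengths, and corresponding pairs have meets of the same length and the same lexicographic order. There are countably many similarity types.

\begin{lemma}\label{L.template}
If $T$ is not superstable, then for each infinite $\lambda$ and $A\of\lambda^\omega$ there is a model $N(A)$ of $T$, generated under a fixed countable family of Skolem functions by finite tuples $a_i$ for $i\in\lambda^{<\omega}\cup A$, with the following properties.
\begin{enumerate}
\item Similar sequences of indices give the same type in the Skolem language, uniformly in $\lambda$ and $A$.
\item The tuples $a_\eta$ for $\eta\in A$ have distinct types over the tuples of the nodes.
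\item Every node has extensions $t_1,\dots,t_k,t',t''$, for some $k$, such that
$$\tp(a_{\eta_1},\dots,a_{\eta_k},a_{\eta'})\neq\tp(a_{\eta_1},\dots,a_{\eta_k},a_{\eta''})$$
whenever $\eta_j\supseteq t_j$, $\eta'\supseteq t'$ and $\eta''\supseteq t''$ are in $A$.
\end{enumerate}
The types in (2) and (3) are in the language of $T$.
\end{lemma}

\begin{proof}
If $T$ is unstable, take order indiscernibles witnessing the order property, indexed by the lexicographic order. For (3) at the node $s$, use $t'=s\cat0$, $t_1=s\cat1$ and $t''=s\cat2$.

If $T$ is stable, use Shelah's tree indiscernibles (\cite[VII.3]{Sh}, \cite[lemma 1.11]{E59}). These satisfy (1), and there are formulas $\varphi_n$ of $T$ such that $\varphi_n(a_\eta,a_s)$ holds, for a branch $\eta$ and a node $s$ of length $n$, just when $s\of\eta$. This gives (2).

For (3) we may work in the full tree. For $\epsilon=0,1$, let $\mathbf I_\epsilon$ be the indiscernible sequence given by the branches $s\cat\epsilon\cat j\cat0\cat0\cdots$ for $j<\omega$. The global average types of the two sequences differ, as a formula $\varphi_n(x,a_{s\cat0})$ shows. Suppose that every member of each sequence realized the average of the other sequence over that other sequence. Comparing local ranks, the global average of $\mathbf I_1$ would be a nonforking extension of the stationary type $\Av(\mathbf I_0/\mathbf I_0)$, and the two averages would be equal.

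So, by symmetry, we may suppose that a member of $\mathbf I_1$ fails a formula of $\Av(\mathbf I_0/\mathbf I_0)$ over the first $k$ members of $\mathbf I_0$. The next member of $\mathbf I_0$ satisfies this formula. By (1) we may take $t_j=s\cat0\cat(j-1)$, $t'=s\cat0\cat k$ and $t''=s\cat1$.
\end{proof}

The next lemma extracts a continuous map of branches from an embedding of these models. For a countable $H\prec H_\chi$, a branch is \emph{generic} over $H$ if its initial segments lie in $H$ and meet every dense subset of $\lambda^{<\omega}$ belonging to $H$. Names are names for the forcing $\lambda^{<\omega}$, and $\dot\nu[\eta]$ is the sequence whose values the initial segments of $\eta$ decide for $\dot\nu$.

\begin{lemma}\label{L.name}
Let $f:N(A)\to N(A')$ be an embedding, where $A\of\lambda^\omega$ and $A'\of(\lambda')^\omega$. Let $H\prec H_\chi$ be countable and contain these objects, with $\chi$ large, and let $\eta\in A$ be generic over $H$. Then there is a name $\dot\nu\in H$ such that $\dot\nu[\eta]\in A'$ and some initial segment of $\eta$ forces that $\dot\nu$ is a member of $(\lambda')^\omega$ not in $V$.
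\end{lemma}

\begin{proof}
In $H$, choose for each $\zeta\in A$ a finite sequence $\sigma(\zeta)$ of distinct indices, and Skolem terms $\tau_\zeta$ expressing $f(a_\zeta)$ in the corresponding generators. Call a coordinate $i$ \emph{old} if $\sigma_i(\eta)\in H$. Call it \emph{new} if $\sigma_i(\eta)\notin H$ but all its finite initial segments are in $H$. Otherwise $i$ is \emph{exiting}, and $\sigma_i(\eta)$ extends $w_i\cat\alpha_i$ with $w_i\in H$ and $\alpha_i\notin H$. In that case let $\gamma_i$ be the least ordinal of $H$ above $\alpha_i$.

Let $m$ exceed the lengths of all nodes in $\sigma(\eta)$ and of all meets of two of its entries. Let $P$ be the set of $\zeta\in A$ such that $\tau_\zeta=\tau_\eta$, the sequence $\sigma(\zeta)$ is similar to $\sigma(\eta)$, and
\begin{itemize}
\item $\sigma_i(\zeta)=\sigma_i(\eta)$ for old $i$;
\item $\sigma_i(\zeta)\rest m=\sigma_i(\eta)\rest m$ for new $i$;
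\item $\sigma_i(\zeta)$ extends $w_i\cat\alpha_i(\zeta)$ for some $\alpha_i(\zeta)<\gamma_i$, for exiting $i$.
\end{itemize}
Then $\eta\in P\in H$.

A \emph{pattern} $u$ is a sequence of nodes $u_i$ of a common length, indexed by the new coordinates. A branch $\zeta\in P$ \emph{fits} $u$ if $u_i\of\sigma_i(\zeta)$ for all new $i$. Say that $u$ is \emph{abundant above} $s$ if for every $t\supseteq s$ and all bounds $\beta_i<\gamma_i$, some $\zeta\in P$ extends $t$, fits $u$, and has $\alpha_i(\zeta)>\beta_i$ for all exiting $i$.

The pattern $u^n$ given by the nodes $\sigma_i(\eta)\rest n$ is abundant above some initial segment of $\eta$. Otherwise, by genericity, some initial segment $t$ of $\eta$ would be a counterexample. The bounds $\beta_i$ for $t$ could be found in $H$, and then $\eta$ itself would exceed them.

I claim that if $u$ and $v$ have the same length, at least $m$, and are both abundant above $s$, then $u_i=v_i$ for some new $i$. Suppose not, and take $t_1,\dots,t_k,t',t''$ above $s$ as in lemma~\ref{L.template}. Choose $\eta_j\in P$ extending $t_j$ and fitting $v$. For exiting $i$, let $\beta_i<\gamma_i$ bound every ordinal below $\gamma_i$ that occurs at position $|w_i|$ in an entry of some $\sigma(\eta_j)$. Choose $\eta',\eta''\in P$ extending $t',t''$, fitting $u$, and exceeding these bounds.

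Every entry $y$ of every $\sigma(\eta_j)$ has the same meet and the same order with $\sigma_i(\eta')$ as with $\sigma_i(\eta'')$. For old $i$ this is trivial, and for exiting $i$ it follows from the choice of $\beta_i$. For new $i$ it holds because $y$ does not extend $u_i$. Indeed, either $y=\sigma_i(\eta_j)$, which extends $v_i$, or $y$ meets $\sigma_i(\eta_j)$ below level $m$. So $\sigma(\eta_1)\cdots\sigma(\eta_k)\sigma(\eta')$ is similar to $\sigma(\eta_1)\cdots\sigma(\eta_k)\sigma(\eta'')$. Since $f$ is elementary, this contradicts lemma~\ref{L.template}(3). The claim follows, and the same argument shows that there is a new coordinate.

In $H$ there is a name for the tree of patterns that are abundant above some initial segment of the generic branch. No initial segment of $\eta$ forces this tree to be well-founded, since a name for a rank function would give a descending sequence of ordinals along the $u^n$. So some initial segment forces that a name $\dot v\in H$ is an infinite path through the tree.

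For each $n\geq m$, the patterns $\dot v[\eta]\rest n$ and $u^n$ are abundant above a common initial segment of $\eta$. By the claim they agree in some coordinate, and one coordinate $i$ works for infinitely many $n$. Thus $\dot v_i[\eta]=\sigma_i(\eta)\in A'\setminus H$. No initial segment of $\eta$ decides $\dot v_i$ completely, so by genericity one of them forces $\dot v_i\notin V$.
\end{proof}

We shall mark branches with reals that no continuous map can confuse. The sets are built by Sierpi\'nski's method.

\begin{lemma}\label{L.labels}
There are disjoint sets $X_c$ of surjections $\omega\to\omega$, for $c\in2^\omega$, whose union $X$ has the following property. Let $c\in2^\omega$, let $C\of\omega^\omega$ be a dense $G_\delta$ set, and let $\Psi_i$ for $i<\omega$ be continuous maps from $G_\delta$ subsets of $\omega^\omega$ to $\omega^\omega$, with meager fibers. Then there is $r\in C\cap X_c$ such that whenever $\Psi_i(r)\in X$, we have $\Psi_i(r)=r$, and $\Psi_i$ is the identity on a comeager subset of a neighborhood of $r$.
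\end{lemma}

\begin{proof}
List all tasks $(c,C,\langle\Psi_i\rangle_i)$ in order type $2^{\aleph_0}$. At each stage, fewer than $2^{\aleph_0}$ reals have been accepted or rejected. Shrink $C$ to a comeager set of surjections such that every fixed point of a $\Psi_i$ in $C$ has a neighborhood in which the fixed points of $\Psi_i$ are comeager. By the theorems of Kuratowski--Ulam and Mycielski \cite[8.41, 19.1]{Kec}, there is a perfect subset of $C$ on which every $\Psi_i$ is injective where defined. It contains a real $r$, not yet accepted or rejected, such that no $\Psi_i(r)$ has been accepted. Accept $r$ into $X_c$, and reject all values $\Psi_i(r)\neq r$.
\end{proof}

\begin{theorem}\label{T.unsuperstable}
If $T$ is not superstable, then $\VP(T)$ implies $\VP$.
\end{theorem}

\begin{proof}
There are two cases, according to the cardinal arithmetic.

\smallskip
\emph{Case 1. There is a proper class of strong limit cardinals $\mu$ of cofinality $\omega$ with $2^\mu>\mu^+$.} I shall show that $\VP(T)$ fails. For such $\mu$, Shelah's pcf theory gives $\operatorname{pp}(\mu)>\mu^+$, and from this a sequence of $\mu^+$ cofinal subsets of $\mu$, each of order type $\omega$, in which every proper initial segment can be made pairwise disjoint by deleting a finite set from each member. See \cite[IX.5.9, II.1]{Sh94} and \cite[theorem 4.1]{CFM}. Let $A_\mu$ consist of the increasing enumerations of these sets. An infinite $Z\of\mu$ of size less than $\mu$ includes the ranges of at most $|Z|$ members of $A_\mu$.

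Let $\mu<\mu'$ be two such cardinals. The model $N(A_{\mu'})$ is too large to embed into $N(A_\mu)$. In the other direction, $N(A_\mu)$ realizes $\mu^+$ types over a set of size $\mu$, by lemma~\ref{L.template}(2). So it suffices to see that $N(A_{\mu'})$ realizes at most $\mu$ types over any set of size $\mu$.

Such a set is generated by indices with values in some $Z\of\mu'$ of size $\mu$, and there are only $\mu$ such indices. The type over it of any tuple is determined by the Skolem terms, the similarity type of the indices involved, and the following information about each of those indices. If its values lie in $Z$, record the index itself. Otherwise record its longest initial segment with values in $Z$, and the least member of $Z\cup\{\mu'\}$ above its next value. There are only $\mu$ possibilities.

\smallskip
\emph{Case 2. Otherwise.} By Silver's theorem, $2^\mu=\mu^+$ for every sufficiently large strong limit $\mu$ of cofinality $\omega_1$. By Gregory's theorem \cite{Gre}, $\diamondsuit$ then holds on the ordinals of cofinality $\omega$ below $\lambda=\mu^+$. I shall show that $T$ codes structures.

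Given $M$, choose such a $\lambda$ and assume that the domain of $M$ is a subset of $\lambda$. For $\delta<\lambda$ of cofinality $\omega$, let $Y_\delta$ be a countable cofinal subset of $\delta$ closed under the function $\delta^{<\omega}\to\delta$ that $\diamondsuit$ guesses there. The sets $Y_\delta$ form a stationary subset of $[\lambda]^\omega$. Fix bijections $y_\delta:\omega\to Y_\delta$. Let $c(\delta)\in2^\omega$ record which values of $y_\delta$ lie in $M$ and which formulas they satisfy there. Put
$$A(M)=\{\,y_\delta\circ r\mid\delta<\lambda\text{ has cofinality }\omega\text{ and }r\in X_{c(\delta)}\,\}.$$

Suppose that $f:N(A(M))\to N(A(M'))$ is an embedding, and use primes for the objects attached to $M'$. There are stationarily many countable $H\prec H_\chi$, containing everything relevant, such that $H\cap\lambda=Y_\delta$ for some $\delta$. Fix one. Let $C$ be the dense $G_\delta$ set of those $r$ for which $y_\delta\circ r$ is generic over $H$.

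Consider the triples $(s,\dot\nu,\delta')$ such that $s,\dot\nu\in H$, the node $s$ forces that $\dot\nu$ is a member of $(\lambda')^\omega$ not in $V$, and $Y'_{\delta'}\of H$. There are countably many, since $\delta'$ must be a limit point of $H\cap\lambda'$. Each triple defines a map
$$\Psi(r)=(y'_{\delta'})^{-1}\circ\dot\nu[y_\delta\circ r]$$
on those $r\in C$ for which $s\of y_\delta\circ r$ and the values of $\dot\nu[y_\delta\circ r]$ lie in $Y'_{\delta'}$. The domain is relatively closed in $C$ and the map is continuous. Its fibers are nowhere dense, because $\dot\nu$ is forced not to be in $V$.

Take $r\in C\cap X_{c(\delta)}$ as in lemma~\ref{L.labels} for these maps. By lemma~\ref{L.name}, for some $s$ and $\dot\nu$ we have $\dot\nu[y_\delta\circ r]=y'_{\delta'}\circ r'$ with $r'\in X_{c'(\delta')}$. Since $r'$ is surjective, $Y'_{\delta'}\of H$. So $r'=\Psi(r)$ for one of our maps. It follows that $r'=r$ and that $c(\delta)=c'(\delta')$. Thus $j_H=y'_{\delta'}\circ y_\delta^{-1}$ is an elementary map from $H\cap M$ to $M'$.

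Moreover, after lengthening $s$, we have $\dot\nu[y_\delta\circ r]=y'_{\delta'}\circ r$ for comeager many of the $r$ with $s\of y_\delta\circ r$. For $x\in H\cap M$, no extension of $s\cat x$ in $H$ can therefore force $\dot\nu(|s|)\neq j_H(x)$. By elementarity,
$$s\cat x\Vdash\dot\nu(|s|)=j_H(x).$$

By pressing down, the pair $(s,\dot\nu)$ is the same for stationarily many $H$. For those $H$ the maps $j_H$ agree with one another, and every finite subset of $M$ lies in one of them. Their union is an embedding of $M$ into $M'$.
\end{proof}

\begin{theorem}\label{T.nonclassifiable}
If $T$ is not classifiable, then $\VP(T)$ is equivalent to $\VP$.
\end{theorem}

\begin{proof}
Clearly $\VP$ implies $\VP(T)$. For the converse, $T$ is unsuperstable, or superstable with DOP, or superstable with OTOP and without DOP. Apply theorem~\ref{T.unsuperstable}, \ref{T.dop} or~\ref{T.otop}, respectively.
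\end{proof}

\section{Classifiable theories}

For classifiable $T$ we have the decomposition theorem (\cite[XII, XIII]{Sh}, \cite{SB,HHL}). Every model is prime over the union of an independent tree $\langle N_s\mid s\in I\rangle$ of countable elementary submodels, where $I$ is a tree of finite sequences. If $T$ is shallow, then $I$ may be taken well-founded, with rank below a bound depending only on $T$.

Enumerate each $N_s$ in order type $\omega$, and label $s$ with the type of the enumerations of $N_{s\rest0},\dots,N_s$. A \emph{tree embedding} is an injective map preserving the root, the parent function and the labels. Types over models are stationary, so a tree embedding induces an elementary map between the unions of the trees. By primeness, this extends to an embedding of the models.

\begin{theorem}\label{T.deep}
If $T$ is classifiable, then $\gVP$ implies $\VP(T)$. If $T$ is also deep, then $\VP(T)$ implies $\gVP$.
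\end{theorem}

\begin{proof}
Assume $\gVP$, and consider a proper class of models of $T$. Regard the labeled tree of each as a structure, with the parent function, countably many predicates for the labels, and a well-ordering $<$. For two of the models, the trees $I$ and $J$ admit an embedding in a forcing extension, and hence in every extension collapsing $I$ to be countable \cite{GH}.

By recursion on $|s|$, let $g(s)$ be the least node to which $s$ is sent by a generic embedding that agrees with $g$ on the proper initial segments of $s$. The collapse is homogeneous, so $g$ is in $V$. Suppose that $s<s'$ are siblings, and let $j$ witness the definition of $g(s')$. Then $g(s)\leq j(s)<j(s')=g(s')$. So $g$ is a tree embedding, and $\VP(T)$ holds.

\smallskip
Now suppose that $T$ is deep. This means that there are a-models $M_0\of M_1\of\cdots$ and regular types $p_n\in S(M_n)$ such that $p_{n+1}\perp M_n$ and $M_{n+1}$ is dominated over $M_n$ by a realization $a_n\in M_{n+1}$ of $p_n$ \cite[X.4]{Sh}. Every subsequence of the chain has the same properties. We shall code trees along this chain, and the difficulty is to stop an embedding from skipping levels.

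For $m<n$, let $u(m,n)$ be the least value of $\rk(c/M_m)$ for a finite $c\in M_n$ with $p_n\not\perp M_mc$. Then for any $B\supseteq M_m$ and any finite $c$,
\begin{equation}\label{E.rank}
B\ind{M_m}M_n\text{ and }p_n\not\perp Bc\quad\text{imply}\quad\rk(c/B)\geq u(m,n).
\end{equation}
To see this, choose a finite $b\in B$ with $p_n\not\perp bc$ and $c\ind bB$, and a finite $d\in M_n$ over which $p_n$ is based and stationary. Since $b\ind{M_m}d$, a-saturation gives $b'\in M_m$ and then $c'\in M_n$ with $b'c'\equiv_dbc$. So $u(m,n)\leq\rk(c'/b')=\rk(c/B)$.

By Ramsey's theorem for triples, we may pass to a subsequence on which $u_n=u(n,n+1)$ is nondecreasing. Let $c_n\in M_{n+1}$ attain $u_n$, and let $\theta$ bound the sizes of the $M_n$.

Let $I$ be a tree of finite sequences in which every node has more than $\theta$ children. Form an independent tree of copies $M_s$ of $M_{|s|}$, with types $p_s$. For a child $s$ of a node of length $n$, write $a_s,c_s\in M_s$ for the copies of $a_n,c_n$. Let $N(I)$ be a-prime over the union. The types $p_s$ are pairwise orthogonal.

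Suppose that $f:N(I)\to N(J)$ is an embedding. By lemma~\ref{L.dimension} and domination, each $f(p_s)$ is nonorthogonal to some $p_t$ with $t\in J$. By regularity, $t=g(s)$ is unique and $g$ is injective. I claim that
\begin{quote}
if $|g(s)|\geq|s|$, then $g$ maps all but $\theta$ many children of $s$ to children of $g(s)$.
\end{quote}
Let $n=|s|$ and $t=g(s)$. Choose a subtree $J_0\ni t$ of size at most $\theta$ such that $f(M_s)$ is independent from the whole tree of models over the part indexed by $J_0$. Let $B$ be the union of that part with $f(M_s)$. For all but $\theta$ many children $s'$ of $s$, we have $f(M_{s'})\ind{f(M_s)}B$ and $t'=g(s')\notin J_0$. Fix such an $s'$, and put $c=f(c_{s'})$. Then $\rk(c/B)=u_n$ and $p_{t'}\not\perp Bc$.

Let $r$ be the shortest initial segment of $t'$ outside $J_0$, and let $r^-$ be its parent. Since $M_{t'}\ind{M_{r^-}}B$, we have $p_{t'}\perp B$. So $c$ forks with $M_{t'}$ over $B$. Over $B$, the tuple $a_r$ dominates $M_{t'}$, and $f(a_{s'})$ dominates $c$. Hence $c$ forks with $a_r$ over $B$, and so does $f(a_{s'})$. This gives $f(p_s)\not\perp p_{r^-}$, so $r^-=t$.

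Suppose that $t'\neq r$. Let $t''$ be the parent of $t'$ and put $B'=BM_{t''}$. Then $a_r\in B'$, so $\rk(c/B')<u_n$. But $B'\ind{M_{t''}}M_{t'}$, so \eqref{E.rank} gives $\rk(c/B')\geq u_{|t''|}\geq u_n$. Therefore $t'=r$, which proves the claim.

It remains to code structures in trees. Given a structure $M$ in a countable language, list the formulas so that the $n$th has its free variables among $x_0,\dots,x_n$. Define a tree $Q(M)$ with labels $1,2,3$ as follows. The root has one child, labeled $3$, which represents the empty sequence. Suppose that a node represents a sequence $\bar x$ of length $n$. For each $x\in M$, it is followed by a path of nodes labeled $1$ and then one node labeled $2$, which represents $\bar x\cat x$. The length of the path encodes which of the first $n+1$ formulas hold of $\bar x\cat x$.

Let $\theta<\kappa_1<\kappa_2<\kappa_3<\kappa_4$ be cardinals, and form a tree $I(M)$ as follows. Its root is a \emph{main} node for the root of $Q(M)$. A main node for $q$ has $\kappa_4$ children for each child $q'$ of $q$. If $q'$ has label $l$, then each of these has $\kappa_l$ children. Each of those has $\kappa_{4-l}$ children, which are main nodes for $q'$.

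Suppose that $N(I(M))$ embeds into $N(I(M'))$. Wherever the claim applies, $g$ cannot decrease the number of children. So the root goes to a main node. Following the claim through three levels at a time, main nodes go to main nodes. The inequalities $\kappa_l\leq\kappa_{l'}$ and $\kappa_{4-l}\leq\kappa_{4-l'}$ show that labels are preserved. We obtain a map $Q(M)\to Q(M')$ that preserves children, and preserves the labels of all nodes other than the root. Because of the label $3$, it also preserves the root.

In a forcing extension, enumerate $M$ in order type $\omega$ and apply this map to the corresponding path through $Q(M)$. The image is a sequence in $M'$ of the same type. So $M$ embeds into $M'$ in that extension. A counterexample to $\gVP$ therefore yields a counterexample to $\VP(T)$.
\end{proof}

\begin{theorem}\label{T.shallow}
If $T$ is classifiable and shallow, then $\VP(T)$ holds.
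\end{theorem}

\begin{proof}
I claim that for each ordinal $\delta$ there are a cardinal $\kappa$ and an assignment of \emph{codes} in $\Ord^\kappa$ to the labeled trees of rank less than $\delta$, such that $I$ has a tree embedding into $J$ whenever the code of $I$ is pointwise at most that of $J$. This suffices. Indeed, among any $(2^\kappa)^+$ codes, some earlier one is pointwise at most a later one. Otherwise we could color each pair by a coordinate at which the code decreases, and the Erd\H os--Rado theorem would give a descending sequence of ordinals.

We prove the claim by induction on $\delta$. Any invariant with only a set of possible values can be added to a code so that comparable codes have the same invariant, by using an indicator coordinate for each value. At limit stages, add the rank of the tree in this way.

At a successor stage, a tree $I$ consists of a root label and a family of subtrees, with codes $\vec x=\langle x_i\rangle_i$ in $\Ord^\kappa$. Put $\mu=2^\kappa$. Choose $H\prec H_\chi$ of size $\mu$, closed under $\kappa$-sequences, with $\vec x\in H$ and $\mu+1\of H$. The new code of $I$ lists the ordinals of $H$ in increasing order. It has as invariants the root label and the transitive collapse of $(H,\vec x)$. If this code is at most that of $J$, with data $(H',\vec x')$, then there is an isomorphism $\pi:(H,\vec x)\to(H',\vec x')$ with $\pi(\alpha)\geq\alpha$ for all ordinals $\alpha\in H$. We need an injection $i\mapsto j$ with $x_i\leq x'_j$.

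Let the \emph{sort} of $i$ be the pair $(y,D)$, where $y(\xi)$ is the least ordinal of $H$ that is at least $x_i(\xi)$, and $D=\{\xi\mid x_i(\xi)\notin H\}$. This pair is in $H$, and $y(\xi)$ has cofinality greater than $\mu$ for $\xi\in D$. Define sorts for $\vec x'$ in the same way, using $H'$.

Fix a sort $(y,D)$. For a function $\beta<y$ on $D$, count the indices $i$ such that $x_i=y$ off $D$ and $\beta<x_i<y$ on $D$. Let $\nu$ be the least count, over all $\beta$. It is attained at some $\beta\in H$, and every index of sort $(y,D)$ is counted there. So there are at most $\nu$ indices of this sort.

By elementarity, every corresponding count for $\vec x'$ and $(\pi(y),D)$ is at least $\pi(\nu)\geq\nu$. Given $i$ of sort $(y,D)$, choose $\beta(\xi)<\pi(y)(\xi)$ above both $x_i(\xi)$ and $H'\cap\pi(y)(\xi)$, for $\xi\in D$. We find at least $\nu$ indices $j$ of sort $(\pi(y),D)$ with $x_i\leq x'_j$. So we can choose distinct such $j$ by recursion through the sort. Different sorts go to different sorts, and this gives the required injection.
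\end{proof}

\section{Separating the three cases}

It remains to observe that the three strengths are different, and to compare them with the \Vopenka\ scheme.

\begin{corollary}\label{C.three}
In $\GBC$, the countable complete theories satisfying $\VP(T)$ are
\begin{enumerate}
\item all of them, if $\VP$ holds;
\item exactly the classifiable ones, if $\gVP$ holds and $\VP$ fails;
\item exactly the shallow classifiable ones, if $\gVP$ fails.
\end{enumerate}
If $\GBC+\VP$ is consistent, then so is each of these alternatives.
\end{corollary}

\begin{proof}
The classification is theorems~\ref{T.nonclassifiable}, \ref{T.deep} and~\ref{T.shallow}. For consistency, start with a model of $\VP$. There $0^\sharp$ exists, so $L$ with its definable classes satisfies the generic \Vopenka\ principle \cite{GH}. It does not satisfy $\VP$, since it has no measurable cardinal.

On the other hand, $\gVP$ gives a generic embedding $V_{\alpha+\omega}\to V_{\beta+\omega}$ for some limit ordinals $\alpha<\beta$, and the critical point of such an embedding is inaccessible in $V$. So $\gVP$ fails in $\langle V_\kappa,\in,V_{\kappa+1}\rangle$ for the least inaccessible $\kappa$.
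\end{proof}

\begin{corollary}\label{C.scheme}
Let $T$ be a theory that $\GBC$ proves to be countable, complete and not classifiable. Then $\GBC+\VP(T)$ has the same first-order consequences as $\ZFC$ plus the \Vopenka\ scheme. If the scheme is consistent, then it does not imply $\VP(T)$ over $\GBC$.
\end{corollary}

\begin{proof}
Hamkins \cite{Ham} proved both statements for $\VP$, and theorem~\ref{T.nonclassifiable} transfers them to $\VP(T)$.
\end{proof}

For example, the theory of differentially closed fields of characteristic zero is $\omega$-stable, has DOP and eliminates quantifiers \cite{Mar}. So the \Vopenka\ principle is equivalent to the assertion that in every proper class of such fields, one is isomorphic to a differential subfield of another.

\end{document}
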